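\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{notation}{Notation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Sp}{\mathfrak{S}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
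\newcommand{\dd}{\mathrm{d}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Pc}{\Psi_{\mathrm{cusp}}}
\newcommand{\Pe}{\Psi_{\mathrm{edge}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{\bf Singularities of solutions to quadratic vector equations beyond the mean-field regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be an integral operator with a symmetric non-negative kernel. Under mean-field assumptions, Ajanki, Erd\H{o}s and Kr\"uger showed that the solution of $-\frac1m=z+a+Sm$ is the Stieltjes transform of a $1/3$-H\"older continuous density with finitely many bands, square root edges and cubic root cusps. We drop their primitivity assumption and allow infinite volume. When $S$ acts along an arbitrary graph of bounded degree, we determine the optimal modulus of continuity of $m$ up to constant factors. It is given by a $4$-capacity of the graph, and at spectral edges by a $6$-capacity. On $\Z^d$ the exponents $\frac13$ and $\frac12$ become $\frac{4-d}{12}$ and $\frac{6-d}{12}$, all intermediate exponents occur, and the number of bands is uniformly bounded if and only if $d\le4$.

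The motivation comes from inhomogeneous random band matrices. Their self-consistent density of states, in contrast to the individual components of the density, obeys the mean-field upper bounds uniformly in the volume and in every dimension.
\end{abstract}
{\bf AMS Subject Classification (2020):} \texttt{45G15}, \texttt{60B20}, \texttt{15B52}, \texttt{31C20}.

\section{Introduction}

Let $a_x$ be real numbers and $s_{xy}=s_{yx}$ non-negative numbers, indexed by a finite or countable set. For $z$ in the complex upper half-plane $\Cp$ we study the system
\begin{equation}\label{system}
-\frac1{m_x}\,=\,z+a_x+\sum_y s_{xy}m_y\,,\qquad m_x\in\Cp\,,
\end{equation}
and its analogue on a measure space. Each $m_x(z)$ is the Stieltjes transform of a probability measure $v_x$. These measures approximate the spectral measures of a large self-adjoint random matrix whose independent entries have variances $s_{xy}$ and expectations $-a_x\delta_{xy}$, see \cite{AEKu,Shl,Weg}.

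Ajanki, Erd\H{o}s and Kr\"uger \cite[Theorem 2.6]{AEK} proved that $v_x$ has a $1/3$-H\"older continuous density, that this density is positive on finitely many intervals, and that it vanishes only like a square root or a cubic root. They assume (A) positivity of $S$ along the diagonal, (B) a positive lower bound on the kernel of some power of $S$, and (C) mild regularity of the data. Assumption (B) is a mean-field condition. It makes all $v_x$ comparable, and it produces a spectral gap that reduces \eqref{system} to a scalar cubic equation near each singularity. For a kernel of finite range on $\Z^d$ it fails. For a band matrix it holds only with constants that degenerate as the ratio of the matrix size to the band width grows.

In this paper we find the form that the theorem takes without (B). Our main result, Theorem~\ref{thm:main}, holds in finite and in infinite volume and contains \cite[Theorem 2.6]{AEK} as a special case. It bounds the modulus of continuity of $m$ by a nonlinear capacity of the underlying geometry, and Theorem~\ref{thm:opt} shows that this bound is attained on every graph of bounded degree. On $\Z^d$ the optimal exponents are
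\[
\frac13-\frac d{12}\quad\text{everywhere}\ (d<4)\,,\qquad\qquad \frac12-\frac d{12}\quad\text{at the edges}\ (d<6)\,.
\]
In the critical dimensions $4$ and $6$ the moduli are logarithmic, and above them there is no uniform modulus at all. A continuum of new singularities appears already for $d=1$. Nevertheless, the number of bands stays bounded up to dimension four, and the average of $v_x$ over $x$ satisfies the mean-field upper bounds in every geometry (Theorem~\ref{thm:dos}).

The exponents can be guessed as follows. Near a cusp, the change $u$ of the solution under a change $\omega$ of the spectral parameter behaves like a solution of $-\Delta u+Vu-u^3=\omega$. Its typical size is $|\omega|^{1/3}$ and its natural length scale is $\ell=|\omega|^{-1/3}$. The equation controls only the sum of $|u_x|^4$ over a ball of radius $\ell$. This sum has order $\ell^d|\omega|^{4/3}$, and a single site may carry a fixed part of it. At an edge the nonlinearity is quadratic, $\ell=|\omega|^{-1/4}$, and the sum of $|u_x|^3$ has order $\ell^d|\omega|^{3/2}$.

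The classification in \cite{AEK} has been extended in several directions. A quantitative version for bounded solutions is given in \cite{AEKm}, and Gram matrices are treated in \cite{Alt}. Alt, Erd\H{o}s and Kr\"uger \cite{AltEK} cover von Neumann algebras when $Sw$ is comparable to the trace of $w$ for positive $w$. Without assuming that $m$ is bounded, they also obtain H\"older continuity of the averaged density with an unspecified exponent. For constant $s$ the exponent $1/3$ goes back to Biane \cite{Bia}. For finite systems, Kr\"uger and Renfrew \cite{KR} and Kolupaiev \cite{Kol} describe the blow-up at the origin that can occur without (A). Recently Huang, Su and Xu \cite{HSX} treated non-symmetric finite systems and replaced primitivity by irreducibility in the symmetric case. Each of these singularity analyses either keeps a mean-field condition or concerns a fixed finite system, with constants that depend on it.

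We use the operator $F=|m|S|m|$ and the bound $\norm F_2\le1$ from \cite{AEK}, but no spectral gap. The gap is replaced by two inequalities between quadratic forms. The first (Lemma~\ref{lem:coercive}) says that the linear operator governing the difference of two solutions is coercive, with the square of that difference as a weight. It rests on the monotonicity of the parallel sum of Anderson and Duffin \cite{AD}. The second (Lemma~\ref{lem:order}) is a lower bound on $1-F$ outside the support, in the spirit of Birkhoff's contraction theorem \cite{Bir}. We localize both by the test function method for semilinear elliptic equations, see \cite{DF,MP}. The examples for optimality use Hardy weights built from positive solutions, as in \cite{KPP}. For capacities on graphs we refer to \cite{AFS}.

\section{Main result}\label{sec:main}

Let $(\X,\nu)$ be a measure space that is the disjoint union of \emph{cells} $\X_i$ with $\nu(\X_i)=1$, where $i$ runs through a finite or countable set $\I$. We identify functions on $\I$ with functions on $\X$ that are constant on cells. We write $\int w=\int w\,\dd\nu$ and $\avg w_i=\int_{\X_i}w\,\dd\nu$. The space of bounded measurable functions $\X\to\C$ is denoted by $\Bd$, and its supremum norm by $\norm\cdot$. The scalar product and the norm of $L^2(\X)$ are $\avg{\cdot,\cdot}$ and $\norm\cdot_2$. Functions also stand for multiplication operators, and inequalities between operators are meant in the sense of quadratic forms.

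Fix $L\ge2$. A \emph{geometry} is a symmetric matrix $t=(t_{ij})_{i,j\in\I}$ with $t_{ij}\ge0$ and $\sum_jt_{ij}\le L$. The geometry of a graph of bounded degree has $t_{ij}=1$ if $i=j$ or $i\sim j$, and $t_{ij}=0$ otherwise. The \emph{data} are measurable real functions $a$ and $s$ with
\[
\norm a\le L\,,\qquad 0\le s_{xy}=s_{yx}\le t_{ij}\quad\text{for }x\in\X_i\,,\ y\in\X_j\,.
\]
With $(Sw)_x=\int s_{xy}w_y\,\nu(\dd y)$, the \emph{quadratic vector equation (QVE)} is
\begin{equation}\label{QVE}
-\frac1{m(z)}\,=\,z+a+Sm(z)\,,\qquad z\in\Cp\,.
\end{equation}
The setting of \cite{AEK} is that of a single cell. The next statement is proved in \cite[Proposition 2.1 and Appendix A]{AEK}, see also \cite{HRS}. That proof uses only that $S$ is bounded on $\Bd$ and preserves positivity.

\begin{proposition}[Existence and uniqueness]\label{prp:exist}
For $z\in\Cp$ the QVE has a unique solution $m(z)\in\Bd$ with values in $\Cp$. The iterates of $w\mapsto-1/(z+a+Sw)$ converge to $m(z)$ from every $w\in\Bd$ with $\im w\ge0$. There are probability measures $v_x$, supported in $[-\kappa,\kappa]$ with $\kappa=\norm a+2\norm S^{1/2}$, such that
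\[
m_x(z)=\int_\R\frac{v_x(\dd\tau)}{\tau-z}\,.
\]
\end{proposition}

As in \cite{AEK}, we call $v$ the \emph{generating measure} and denote its density, if it exists, by $v(\tau)$. A \emph{gap} is an open interval $J$ with $v_x(J)=0$ for all $x$. We impose two of the three assumptions of \cite{AEK} cell by cell and keep their labels.

\begin{enumerate}
\item[{\bf(A)}] \emph{Diagonal positivity}: On each $\X_i^2$ there is a bounded symmetric kernel $r\ge0$ such that
\[
s_{xy}\ge\int_{\X_i}r_{xu}r_{uy}\,\nu(\dd u)\,,\qquad\int_{\X_i}r_{xu}\,\nu(\dd u)\ge\frac1L\,,\qquad x,y\in\X_i\,.
\]
\item[{\bf(C)}] \emph{Component regularity}: With $S_x=(y\mapsto s_{xy})$ and $\norm w_*=\sum_j\avg{|w|^2}_j^{1/2}$,
\[
\lim_{\eps\downarrow0}\,\inf_{i\in\I}\,\inf_{x\in\X_i}\int_{\X_i}\frac{\nu(\dd y)}{\eps+(a_x-a_y)^2+\norm{S_x-S_y}_*^2}=\infty\,.
\]
\end{enumerate}

\begin{remark}
Assumption {\bf(A)} holds if $s\ge L^{-2}$ on each $\X_i^2$. Assumption {\bf(C)} holds if all points of $\X$ have mass at least $1/L$. No lower bound on the coupling between different cells is required. We call $s$ \emph{irreducible} if $\X$ cannot be split into two sets $Z,Z'$ of positive measure with $s=0$ almost everywhere on $Z\times Z'$. Assumption (B) of \cite{AEK} implies irreducibility.
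\end{remark}

\begin{notation}[Comparison relation]
The \emph{model parameters} are $L$ and, when {\bf(C)} is assumed, the rate of divergence in {\bf(C)}. We write $f\lesssim g$ or $f=\ord(g)$ if $|f|\le Cg$ for a constant $C$ depending only on the model parameters, and $f\sim g$ if $f\lesssim g\lesssim f$.
\end{notation}

\begin{definition}[Capacities]
For $p\in\{4,6\}$ and $\ell>0$ let
\[
\En_p(\varphi):=\frac12\sum_{j,k}t_{jk}|\varphi_j-\varphi_k|^p\,,\qquad
\capa_p(i,\ell):=\inf_{\varphi}\Big(\En_p(\varphi)+\ell^{-p}\sum_j\varphi_j^p\Big)\,,
\]
where $\varphi:\I\to[0,\infty)$ has finite support and $\varphi_i=1$. For $\omega>0$ we set
\[
\Pc(i,\omega):=\capa_4(i,\omega^{-1/3})^{1/4}\,,\qquad\Pe(i,\omega):=\capa_6(i,\omega^{-1/4})^{1/3}\,.
\]
The suprema over $i\in\I$ are denoted by $\Pc(\omega)$ and $\Pe(\omega)$.
\end{definition}

If there are $N<\infty$ cells, then $\varphi=1$ is admissible and
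\begin{equation}\label{finitecap}
\omega^{1/3}\le\Pc(\omega)\le N^{1/4}\omega^{1/3}\,,\qquad\omega^{1/2}\le\Pe(\omega)\le N^{1/3}\omega^{1/2}\,.
\end{equation}
The lower bounds hold in every geometry. On $\Z^d$ and for $\omega\le1/2$ we have (see Appendix~\ref{app})
\begin{equation}\label{latticecap}
\Pc(\omega)\sim\begin{cases}\omega^{(4-d)/12}&d\le3\,,\\|\log\omega|^{-3/4}&d=4\,,\\1&d\ge5\,,\end{cases}
\qquad
\Pe(\omega)\sim\begin{cases}\omega^{(6-d)/12}&d\le5\,,\\|\log\omega|^{-5/3}&d=6\,,\\1&d\ge7\,.\end{cases}
\end{equation}

\begin{theorem}[Regularity and singularities in an arbitrary geometry]\label{thm:main}
Assume {\bf(A)}.
\begin{enumerate}
\item[(i)] \emph{Regularity.} For all $i\in\I$ and all distinct $z,z'\in\Cp$,
\[
\avg{|m(z)-m(z')|}_i\,\lesssim\,\Pc(i,|z-z'|)\,.
\]
\item[(ii)] \emph{Edges.} Let $\tau_0$ be an endpoint of a gap of length $\Delta\in(0,1]$. If $z,z'\in\Cp$ lie within distance $\omega$ of $\tau_0$, then
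\[
\avg{|m(z)-m(z')|}_i\,\le\,C_\Delta\Pe(i,\omega)\,,
\]
where $C_\Delta$ depends only on $\Delta$ and the model parameters.
\end{enumerate}
Assume in addition {\bf(C)}. Then both bounds hold for $\norm{m(z)-m(z')}$, with the supremum over $i$ on the right hand side. Moreover:
\begin{enumerate}
\item[(iii)] \emph{Bands.} Suppose that $\Pc(\omega)\to0$ as $\omega\downarrow0$. Then $v$ has a continuous density. There is $\omega_*>0$, depending only on the model parameters and the function $\Pc$, such that
\[
\Sp:=\{\tau\in\R:\norm{v(\tau)}>0\}
\]
consists of at most $2\kappa/\omega_*$ open intervals, each of length at least $\omega_*$, and
\[
\omega^{1/2}\lesssim\norm{v(\tau)}\lesssim\Pc(\omega)\qquad\text{if }\tau\in\Sp\text{ and }\omega:=\dist(\tau,\partial\Sp)\le\omega_*\,.
\]
If $s$ is irreducible, then every $v_x$ is positive on all of $\Sp$.
\item[(iv)] \emph{Finite volume.} Let $\I$ be finite and $s$ irreducible. Then $v$ is analytic on $\R\setminus\partial\Sp$. Near each $\tau_0\in\partial\Sp$ the solution is a convergent power series in $(z-\tau_0)^{1/k}$ with $k\in\{2,3\}$. There is $c\in\Bd$ with $\inf c>0$ such that, uniformly in $x$ and as $\omega\to0$,
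\[
v_x(\tau_0+\omega)=c_x|\omega|^{1/k}+O(|\omega|^{2/k})\,,\qquad\tau_0+\omega\in\Sp\,,
\]
with an error constant that may depend on the data. If $k=2$, then $\tau_0$ is an endpoint of a gap. If $k=3$, then $\tau_0$ is a common endpoint of two intervals of $\Sp$.
\end{enumerate}
\end{theorem}

By \eqref{finitecap}, the case of one cell contains \cite[Theorem 2.6]{AEK}. Inserting \eqref{latticecap} gives the following.

\begin{corollary}[Lattices]\label{crl:lattice}
Assume {\bf(A)} and {\bf(C)} in the geometry of $\Z^d$. For $d\le3$ the solution and the generating density are uniformly H\"older continuous with exponent $(4-d)/12$. For $d=4$ they have the modulus of continuity $C|\log\omega|^{-3/4}$. For $d\le4$ the number of intervals in $\Sp$ is bounded in terms of the model parameters. For $d\le5$ and $\tau_0$ as in (ii), $v_x(\tau)\le C_\Delta|\tau-\tau_0|^{(6-d)/12}$ for almost all $\tau$.
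\end{corollary}

Averaging restores the mean-field exponents. The next theorem requires neither (B) nor {\bf(C)}, and its constants depend on $L$ alone.

\begin{theorem}[Density of states]\label{thm:dos}
Assume {\bf(A)} and $|\I|=N<\infty$. Then $\rho:=\frac1N\int v_x\,\nu(\dd x)$ has a density with
\[
|\rho(\tau)-\rho(\tau')|\lesssim|\tau-\tau'|^{1/3}\,,\qquad\rho(\tau_0+\omega)\lesssim\frac{|\omega|^{1/2}}{(\Delta+|\omega|)^{1/6}}
\]
for all real $\tau,\tau',\omega$ and every endpoint $\tau_0$ of a gap of length $\Delta\in(0,1]$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
In the following statements all data satisfy {\bf(A)} and {\bf(C)}.
\begin{enumerate}
\item[(a)] For each $D\ge1$ there are $c>0$ and model parameters with the following property. Take any graph of degree at most $D$, any vertex $o$ and any $\omega\in(0,c]$. Then there are data in this geometry with
\[
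v(0)=0\,,\qquad\avg{\im m(\ii\omega)}_o\ge c\,\Pc(o,\omega)\,.
\]
There are also data for which the leftmost edge $\tau_0$ satisfies
\[
\avg{m(\tau_0)-m(\tau_0-\omega)}_o\ge c\,\Pe(o,\omega)\,.
\]
In both cases $m$ is continuous up to the real line.
\item[(b)] On $\Z^d$ let $s_{xy}=t_{ij}$ for $x\in\X_i$, $y\in\X_j$, put $\rho_i:=\avg v_i$, and let $\beta>0$. If $\frac{4-d}{12}<\beta\le\frac13$, there are cells and a function $a$ for which all $\rho_i$ are symmetric and
\begin{equation}\label{anomalous}
0<\liminf_{\omega\downarrow0}\frac{\rho_i([0,\omega])}{\omega^{1+\beta}}\le\limsup_{\omega\downarrow0}\frac{\rho_i([0,\omega])}{\omega^{1+\beta}}<\infty\,,\qquad i\in\Z^d\,.
\end{equation}
If $\frac{6-d}{12}<\beta\le\frac12$, there are cells and a function $a$ for which $(-\infty,0)$ is a gap and \eqref{anomalous} holds.
\item[(c)] On $\Z^d$ with $d\ge5$ there are data with fixed model parameters and continuous generating density for which $\Sp$ has arbitrarily many connected components.
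\end{enumerate}
\end{theorem}

\begin{remark}
By (a), no exponent in Corollary~\ref{crl:lattice} can be improved. By (i) and (a), the functions $\avg m_o$ are equicontinuous for every choice of model parameters if and only if $\capa_4(o,\ell)\to0$ as $\ell\to\infty$. For a connected graph this is $4$-parabolicity \cite{AFS}. Part (b) shows that the expansions in (iv) fail in infinite volume. We keep assumption {\bf(A)} throughout, since without it the density can be unbounded \cite{KR}.
\end{remark}

\section{Applications}

\subsection{Inhomogeneous band matrices}
Let $\I\subset\Z^d$ be finite, and let each cell consist of $W$ points of mass $1/W$. The QVE is then the self-consistent equation of a random band matrix with $\mathbb E\,h_{xy}=-a_x\delta_{xy}$ and $\operatorname{Var}h_{xy}=s_{xy}/W$. Assumption {\bf(A)} holds when the variances in the diagonal blocks have order $1/W$. The profile may otherwise be rough, and its row sums need not be constant.

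Theorem~\ref{thm:dos} controls the self-consistent density of states uniformly in $W$ and $\I$. In particular, each of its weak limits as $\I\uparrow\Z^d$ has a $1/3$-H\"older continuous density. Capacities decrease on passing to a subgraph, so Theorem~\ref{thm:main} and \eqref{latticecap} control the block averages $\avg m_i$ with the same uniformity. In Wegner's orbital model \cite{Weg} with arbitrary bounded site energies the data are constant on cells, so {\bf(C)} holds as well.

\subsection{Dependence on the potential}
Let $m'$ solve the QVE with $a'$ in place of $a$. Applying \eqref{L4} below with $b=z$ and $b'=z+a'-a$ gives
\[
\avg{|m(z)-m'(z)|}_i\lesssim\Pc(i,\norm{a-a'})\,,\qquad z\in\Cp\,.
\]
No smallness of $a-a'$ is required.

\section{Boundedness of the solution}

From now on we assume {\bf(A)}. We will need spectral parameters that depend on $x$.

\begin{definition}[Stable solutions]
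Let $b\in\Bd$. A function $m\in\Bd$ without zeros and with $\im m\ge0$ is a \emph{solution at $b$} if $-1/m=b+a+Sm$. It is \emph{stable} if the operator $F[m]:=|m|S|m|$ satisfies $\norm{F[m]}_2\le1$.
\end{definition}

For every solution, $1/m$ is bounded. We will use the Schur test: if $K$ has a symmetric non-negative kernel and $g>0$, then
\begin{equation}\label{schur}
|\avg{w,Kw}|\le\int\frac{Kg}g\,|w|^2\,.
\end{equation}
It follows from $2|w_xw_y|\le|w_x|^2g_y/g_x+|w_y|^2g_x/g_y$. The bounds on $m$ in the next proposition are cellwise versions of those in \cite[Section 4]{AEK}.

\begin{proposition}[A priori bounds]\label{prp:bound}
With $\theta:=1-L^{-3}$ we have
\begin{equation}\label{nonbip}
\avg{w,Sw}\ge-\theta\,\avg{|w|,S|w|}\,,\qquad w\in L^2(\X)\,.
\end{equation}
Every stable solution satisfies $\avg{|m|^2}_i\le L^2$ for all $i$. The solution $m(z)$ of the QVE is stable. Under {\bf(C)} we have $\norm{m(z)}\lesssim1$ for $z\in\Cp$, and $|m(z)|\sim1$ for $|z|\le\kappa+2$.
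\end{proposition}

\begin{proof}
Let $\mathcal R$ be the operator that acts in each cell with the kernel $r$. For $g\ge0$, assumption {\bf(A)} and Jensen's inequality give
\begin{equation}\label{copos}
\avg{g,Sg}\ge\norm{\mathcal Rg}_2^2\ge L^{-2}\sum_i\avg g_i^2\ge L^{-3}\avg{g,Sg}\,.
\end{equation}
The operator $\mathcal R^2$ is positive semidefinite and $S-\mathcal R^2$ has a non-negative kernel. Hence $\avg{w,Sw}\ge-\avg{|w|,(S-\mathcal R^2)|w|}$, and \eqref{nonbip} follows from \eqref{copos}.

If $m$ is stable and $g=|m|^2\mathbf 1_{\X_i}$, then $\avg{g,Sg}\le\avg{|m|^2}_i$. With \eqref{copos} this gives $\avg{|m|^2}_i\le L^2$. The imaginary part of the QVE reads
\begin{equation}\label{imQVE}
\im m=|m|^2(\im z+S\im m)\,,
\end{equation}
so \eqref{schur} with $g=\im m/|m|$ shows that $m(z)$ is stable.

For $x,y\in\X_i$ the QVE yields $|m_y|^{-1}\le|m_x|^{-1}+|a_x-a_y|+L\norm{S_x-S_y}_*$. Therefore the integral in {\bf(C)} with $\eps=|m_x|^{-2}$ is at most $3L^2\avg{|m|^2}_i\le3L^4$. This bounds $|m_x|$ from above. The lower bound then follows from the QVE.
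\end{proof}

\section{Regularity of the solution}

Let $p\in\{4,6\}$ and let $\varphi:\I\to[0,\infty)$ have finite support. We put
\[
\gamma_i:=\Big(\sum_jt_{ij}|\varphi_i-\varphi_j|^p\Big)^{1/p}\,,\qquad\phi:=\varphi^{p/2}\,,\qquad\Gamma_i:=\sum_jt_{ij}(\phi_i-\phi_j)^2\,.
\]
Sums without an index run over $\I$. We have $\sum\gamma^p=2\En_p(\varphi)$. From $|\phi_i-\phi_j|\lesssim\varphi_i^{p/2-1}|\varphi_i-\varphi_j|+|\varphi_i-\varphi_j|^{p/2}$ and H\"older's inequality we get
\begin{equation}\label{Gamma}
\Gamma\lesssim\varphi^{p-2}\gamma^2+\gamma^p\,.
\end{equation}
All upper bounds of Section~\ref{sec:main} come from the following proposition.

\begin{proposition}[Localized stability]\label{prp:cacc}
Let $m$ and $n$ be stable solutions at $b$ and $b'$. Suppose that $F[n]\le1-V$ for some $V:\I\to[0,1]$. Put $\delta_i:=\avg{|m-n|}_i$ and $\zeta_i:=\sup_{\X_i}|b-b'|$. Then
\begin{equation}\label{cacc}
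\sum\varphi^p(\delta^4+V\delta^2)\,\lesssim\,\sum\varphi^p\zeta\delta+\sum(\varphi^{p-2}\gamma^2+\gamma^p)\,\delta^2\,.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $p=4$ and $V=0$ in \eqref{cacc}. Since $\delta\le2L$, Young's inequality gives
\begin{equation}\label{L4}
\sum\varphi^4\delta^4\lesssim\En_4(\varphi)+\sum\varphi^4\zeta^{4/3}\,.
\end{equation}
Apply this to $m(z)$ and $m(z')$, keep the $i$-th term on the left, and minimize over $\varphi$. This proves (i).

Any two solutions satisfy
\begin{equation}\label{diff}
m-n=mn\,\big(b-b'+S(m-n)\big)\,.
\end{equation}
Under {\bf(C)} it follows that $\norm{m(z)-m(z')}\lesssim\min\{1,|z-z'|\}+\sup_j\delta_j$. By the lower bounds in \eqref{finitecap}, the estimates (i) and (ii) therefore imply their versions in the supremum norm.
\end{proof}

For finite $\I$ we may take $\varphi=1$ in \eqref{L4}. Together with \eqref{diff} this shows:
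\begin{equation}\label{unique}
\text{if $\I$ is finite, there is at most one stable solution at each $b$.}
\end{equation}
The proof of Proposition~\ref{prp:cacc} uses the next lemma, which we prove at the end of this section.

\begin{lemma}[Coercivity]\label{lem:coercive}
In the situation of Proposition~\ref{prp:cacc} let
\[
\mu:=|mn|^{1/2}\,,\qquad T:=\mu S\mu\,,\qquad U:=\frac{mn}{|mn|}\,,\qquad\chi:=\frac{|m-\overline n|}{|m|+|n|}\,.
\]
Then $\norm T_2\le1$, and for all $g\in L^2(\X)$,
\[
\re\avg{g,(1-UT)g}\,\gtrsim\,\int\big(\chi^2+|1-U|^2+V\big)|g|^2\,.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prp:cacc}]
Put $u=m-n$ and $g=\phi u/\mu$. By \eqref{diff},
\[
(1-UT)g=U\mu\phi\,(b-b')+Uk\,,\qquad k_x:=\mu_x\int s_{xy}(\phi_x-\phi_y)u_y\,\nu(\dd y)\,.
\]
Symmetrizing in $x$ and $y$, we find
\[
|\re\avg{g,k}|=\frac12\Big|\iint s_{xy}(\phi_x-\phi_y)^2\re(\overline u_xu_y)\Big|\le\frac12\sum_{i,j}t_{ij}(\phi_i-\phi_j)^2\delta_i\delta_j\le\frac12\sum\Gamma\delta^2\,.
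\]
Since $\avg{\mu^2}_i\le L^2$, we also have
\[
\norm k_2^2\le L^2\sum_i\Big(\sum_jt_{ij}|\phi_i-\phi_j|\delta_j\Big)^2\le L^3\sum\Gamma\delta^2\,.
\]
Writing $Uk=k+(U-1)k$ gives
\[
\re\avg{g,(1-UT)g}\le\sum\phi^2\zeta\delta+|\re\avg{g,k}|+\norm{(1-U)g}_2\norm k_2\,.
\]
We apply Lemma~\ref{lem:coercive} and absorb the factor $\norm{(1-U)g}_2$ by Young's inequality. The result is
\begin{equation}\label{precacc}
\int(\chi^2+V)|g|^2\lesssim\sum\phi^2\zeta\delta+\sum\Gamma\delta^2\,.
\end{equation}
Let $\sigma=|m|+|n|$. We have $\chi\ge|u|/\sigma$ because $\im m,\im n\ge0$, and $\mu\le\sigma$. By H\"older's inequality and $\avg{\sigma^2}_i\le4L^2$,
\[
\avg{\chi^2|u|^2\mu^{-2}}_i\ge\avg{|u|^4\sigma^{-4}}_i\gtrsim\delta_i^4\,,\qquad\avg{|u|^2\mu^{-2}}_i\gtrsim\delta_i^2\,.
\]
Now \eqref{cacc} follows from \eqref{precacc} and \eqref{Gamma}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coercive}]
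The kernel of $T$ is the geometric mean of the kernels of $F[m]$ and $F[n]$. Hence $\norm T_2\le1$ by the Cauchy--Schwarz inequality, and then $T\ge-\theta$ by \eqref{nonbip}. With $\lambda:=|m|/|n|$ we have $T=\lambda^{-1/2}F[m]\lambda^{-1/2}=\lambda^{1/2}F[n]\lambda^{1/2}$. Therefore
\[
0\le T+\theta\le A:=\theta+\lambda^{-1}\,,\qquad T+\theta\le A':=\theta+\lambda(1-V)\,.
\]
For any splitting $g=g_1+g_2$ this yields $\avg{g,(T+\theta)g}\le2\int(A|g_1|^2+A'|g_2|^2)$. The choice $g_1=A'g/(A+A')$ gives $T+\theta\le2AA'/(A+A')$, which is the same as
\begin{equation}\label{harmonic}
1-T\ge\frac{(1-\theta)(\Sigma-2)+2V}{\Sigma+2\theta}\,,\qquad\Sigma:=\lambda^{-1}+\lambda(1-V)\,.
\end{equation}
Since $\Sigma\ge2\sqrt{1-V}$, we can write $\Sigma=2-2V+e$ with $e\ge0$. As $\theta\ge1/2$, the fraction in \eqref{harmonic} is at least $((1-\theta)e+V)/(e+4)\gtrsim V$. We may also use \eqref{harmonic} with $V$ replaced by $0$. Then the fraction is at least $(1-\theta)(\lambda-1)^2/(\lambda+1)^2$. Together,
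\begin{equation}\label{modulus}
1-T\gtrsim V+\Big(\frac{|m|-|n|}{|m|+|n|}\Big)^2\,.
\end{equation}

It remains to control the phase. As $U$ is unitary and $-\theta\le T\le1$,
\[
2\re\avg{g,(1-UT)g}=\norm{(1-UT)g}_2^2+\avg{g,(1-T^2)g}\gtrsim\norm{(1-UT)g}_2^2+\avg{g,(1-T)g}\,.
\]
The right hand side bounds $\norm{(1-U)g}_2^2$ up to a constant, because $1-U=(1-UT)-U(1-T)$ and $(1-T)^2\le2(1-T)$. The lemma now follows from \eqref{modulus} and the identity $|m-\overline n|^2=(|m|-|n|)^2+|mn|\,|1-U|^2$.
\end{proof}

\section{Singularities}

In this section we finish the proofs of Theorems~\ref{thm:main} and~\ref{thm:dos}. Near an edge we compare $m(z)$ with a real solution for which the weight $V$ in \eqref{cacc} is large. The following lemma supplies such solutions and also detects gaps.

\begin{lemma}[Ordered solutions]\label{lem:order}
Let $m^-\le m^+$ be real solutions at $b^-$ and $b^+$, with $m^-m^+>0$.
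\begin{enumerate}
\item[(a)] If $b^-\le\tau_-<\tau_+\le b^+$ for real numbers $\tau_\pm$, then $(\tau_-,\tau_+)$ is a gap. For $\tau$ in this gap, $m(\tau)$ is the only solution at $\tau$ between $m^-$ and $m^+$.
\item[(b)] Let $b\in\Bd$ be real and suppose that $h:=b^+-b$ and $h':=b-b^-$ have positive infima. Then there is a real stable solution $n$ at $b$ with
\[
F[n]\le1-\frac{2\sqrt{hh'}}{1/m^--1/m^+}\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $D[\alpha,\beta]$ for the closed disc with diameter $[\alpha,\beta]\subset\R$. Let $z\in D[\tau_-,\tau_+]$, and let $w_x\in D[m_x^-,m_x^+]$ for all $x$. Then $z+a_x+(Sw)_x\in D[-1/m_x^-,-1/m_x^+]$. This disc does not contain $0$, and $\xi\mapsto-1/\xi$ maps it onto $D[m_x^-,m_x^+]$.

Start the iteration of Proposition~\ref{prp:exist} from any real $w$ between $m^-$ and $m^+$. The components of the iterates are uniformly bounded and holomorphic in the interior of $D[\tau_-,\tau_+]$. They are real on the diameter and converge to $m_x(z)$ in the upper half of the disc. By Vitali's theorem they converge in the whole open disc. Thus $m_x$ extends analytically with real values to $(\tau_-,\tau_+)$, which is therefore a gap. If $w$ is a solution at $\tau$, the iterates at $z=\tau$ are constant, so $w=m(\tau)$.

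(b) The map $w\mapsto-1/(b+a+Sw)$ is increasing on the order interval $[m^-,m^+]$ and maps this interval into itself. Its iterates from $m^-$ increase to a solution $n$ at $b$. Put $u=m^+-n$, $u'=n-m^-$, and
\[
B:=\frac1n-\frac1{m^+}=h+Su>0\,,\qquad B':=\frac1{m^-}-\frac1n=h'+Su'>0\,.
\]
Then $u,u'>0$, with $1/u=1/(n^2B)-1/n$ and $1/u'=1/(n^2B')+1/n$. Hence
\[
g:=\frac{uu'}{u+u'}=n^2\frac{BB'}{B+B'}\,.
\]
For every real number $q$ we have $g\le q^2u+(1-q)^2u'$. We apply $S$, evaluate at a point $x$, and choose $q=B'_x/(B_x+B'_x)$. This gives, pointwise,
\[
Sg\le\frac{BB'}{B+B'}-\frac{hB'^2+h'B^2}{(B+B')^2}\le\frac g{n^2}\Big(1-\frac{2\sqrt{hh'}}{B+B'}\Big)\,.
\]
Stability and the claimed bound follow from \eqref{schur} with the function $g/|n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $(\tau_-,\tau_+)$ be the gap. By the symmetry $(z,a,m)\mapsto(-\overline z,-a,-\overline m)$ we may assume $\tau_0=\tau_+$. With $e_i:=\avg{|m(z)-m(z')|}_i$ we will show that, for all finitely supported $\varphi\ge0$,
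\begin{equation}\label{L3}
\sum\varphi^6e^3\le C_\Delta\Big(\En_6(\varphi)+\omega^{3/2}\sum\varphi^6\Big)\,.
\end{equation}
This implies (ii). Since $e\le2L$, we may assume $\omega\le\Delta/2$. By shrinking the gap slightly and passing to the limit, we may also assume that $[\tau_-,\tau_+]$ lies inside a gap.

By the Stieltjes representation, $m$ extends continuously in $\Bd$ to $[\tau_-,\tau_+]$, where it is real and increasing. It solves the QVE there, so its components do not vanish and keep their signs. Thus $m^\pm:=m(\tau_\pm)$ are stable solutions to which Lemma~\ref{lem:order} applies. On $\X_i$,
\[
\frac1{m^-}-\frac1{m^+}=\Delta+S(m^+-m^-)\le\beta_i:=\Delta+\sum_jt_{ij}\avg{m^+-m^-}_j\lesssim1\,.
\]
Given $h:\I\to[\omega,\Delta/2]$, the lemma provides a real stable solution $n$ at $\tau_+-h$ with $F[n]\le1-\sqrt{h\Delta}/\beta$. We have $|z-\tau_++h|\le2h$. So for $\delta_i:=\avg{|m(z)-n|}_i$, the bound \eqref{cacc} with $p=6$ yields
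\begin{equation}\label{edgecacc}
\sum\varphi^6\frac{\sqrt{h\Delta}}\beta\,\delta^2\lesssim\sum\varphi^6h\delta+\sum(\varphi^4\gamma^2+\gamma^6)\delta^2\,.
\end{equation}

For the rest of this proof constants may depend on $\Delta$. For large $K$ and small $\eps$ we choose
\[
h:=\min\big\{\Delta/2\,,\ \omega+\eps^2e^2+K^2(\gamma/\varphi)^4\big\}\,,
\]
with $h=\Delta/2$ where $\varphi=0$. Where $K^2\gamma^4\le\varphi^4\Delta/2$ we have $\varphi^4\gamma^2\le K^{-1}\varphi^6\sqrt h$. We fix $K$, independently of $\eps$, so that these terms are absorbed by the left hand side of \eqref{edgecacc}. In all other cells $\varphi\lesssim\gamma$. Using also $\delta\lesssim1$ and Young's inequality, we obtain
\[
\sum\varphi^6\sqrt h\,\delta^2\lesssim\sum\varphi^6h^{3/2}+\En_6(\varphi)\,.
\]
The same bound holds for $\delta_i':=\avg{|m(z')-n|}_i$, and $e\le\delta+\delta'$. For small $\eps$ we have $\sqrt h\ge\eps e$. Therefore
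\[
\eps\sum\varphi^6e^3\lesssim\eps^3\sum\varphi^6e^3+\omega^{3/2}\sum\varphi^6+\En_6(\varphi)\,,
\]
with a constant independent of $\eps$. Choosing $\eps$ small proves \eqref{L3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dos}]
With $\varphi=1$, the bound \eqref{L4} and Jensen's inequality give
\begin{equation}\label{avgholder}
\frac1N\int|m(z)-m(z')|\lesssim|z-z'|^{1/3}\,.
\end{equation}
The first claim follows by Stieltjes inversion. Since $\rho(\tau_0)=0$, it implies the second claim for $|\omega|\ge\Delta/2$.

Now let $0<\omega\le\Delta/2$ and $|z-\tau_0|\le\omega$. We make the same reductions as in the preceding proof and use \eqref{edgecacc}, whose constant does not depend on $\Delta$, with $\varphi=1$ and $h=\omega$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum\delta\Big)^2\le\sum\beta\,\sum\frac{\delta^2}\beta\lesssim\sqrt{\frac\omega\Delta}\,\sum\beta\,\sum\delta\,.
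\]
By \eqref{avgholder} we have $\sum\beta\lesssim N\Delta^{1/3}$. As $n$ is real, $\frac1N\int\im m(z)\le\frac1N\sum\delta\lesssim\omega^{1/2}\Delta^{-1/6}$. Letting $z$ tend to the real line finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
By (i), $m$ extends to a uniformly continuous function $\overline\Cp\to\Bd$. Each $m(\tau)$ is a stable solution at $\tau$, and $v(\tau)=\pi^{-1}\im m(\tau)$. The upper bound on $\norm{v(\tau)}$ follows from (i).

Let $\tau_0$ be the left endpoint of a component of the open set $\Sp$; right endpoints are symmetric. Then $m^-:=m(\tau_0)$ is real. Since $|m|\sim1$, by (i) there is $\omega_*\in(0,1]$, with the stated dependence, such that $\re m(\tau_0+\omega)$ has the sign of $m^-$ for $0<\omega\le\omega_*$. Fix such an $\omega$, write $m=m(\tau_0+\omega)$, and put
\[
y:=\norm{\im m}\,,\qquad m^+:=|m|\sign m^-\,.
\]
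Then $m^+=\re m+\ord(y^2)$ and $1/m^+=\re(1/m)+\ord(y^2)$. By the real part of the QVE, $m^+$ is a solution at some real $b^+\ge\tau_0+\omega-Cy^2$. It is stable because $|m^+|=|m|$.

Suppose that $\eps:=\omega-Cy^2$ is positive. We claim that $u:=\max\{m^--m^+,0\}$ vanishes. With $\mu^2=m^-m^+$, the identity \eqref{diff} gives $\mu^{-2}(m^--m^+)\le Su-\eps$. We take $p=4$, multiply by $\phi^2u$ and integrate:
\[
\norm{\phi u/\mu}_2^2+\eps\int\phi^2u\le\avg{\phi u,S\phi u}+\frac12\iint s_{xy}(\phi_x-\phi_y)^2u_xu_y\,.
\]
Since $\norm{\mu S\mu}_2\le1$ by Lemma~\ref{lem:coercive}, we may drop the first term on each side. For $e_i:=\avg u_i\lesssim1$, the bound \eqref{Gamma} then yields
\[
\eps\sum\varphi^4e\lesssim\sum\varphi^2e^{1/2}\gamma^2+\sum\gamma^4\,,\qquad\text{hence}\qquad\sum\varphi^4e\le C_\eps\En_4(\varphi)\,.
\]
Thus $e_i\le C_\eps\capa_4(i,\ell)$ for every $\ell$, and so $e_i=0$. Consequently $Su=0$, and $m^-\le m^+$ everywhere. By Lemma~\ref{lem:order}(a) the interval $(\tau_0,\tau_0+\eps)$ is a gap, which contradicts the choice of $\tau_0$.

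We conclude that $\norm{v(\tau_0+\omega)}^2\gtrsim\omega$ for all $\omega\in(0,\omega_*]$. This is the asserted lower bound. It also shows that the component has length at least $\omega_*$, and $\Sp\subset[-\kappa,\kappa]$ bounds the number of components.

Finally, let $\tau\in\Sp$ and $Z=\{x:v_x(\tau)=0\}$. By \eqref{imQVE}, the complement of $Z$ has positive measure, and for $x\in Z$ we have $s_{xy}=0$ for almost all $y\notin Z$. Assumption {\bf(A)} gives $\int S_x\ge L^{-2}$. So $Z$ is empty or has positive measure, and irreducibility excludes the second case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
We use a Lyapunov--Schmidt reduction and let (i) and (ii) select the branch. Fix $\tau_0\in\overline\Sp$ and write $m=m(\tau_0)$. The map $\Xi(w,z)=1/w+z+a+Sw$ is holomorphic near $(m,\tau_0)$, with $\partial_w\Xi=S-m^{-2}$ at that point. The operator $S$ is compact on $L^2(\X)$ and bounded from $L^2(\X)$ to $\Bd$. Hence $(m^2S)^2$ is compact on $\Bd$, and $\partial_w\Xi$ is a Fredholm operator of index zero.

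Let $\tau_0\in\Sp$ and $u=m^2Su$. Lemma~\ref{lem:coercive} with $n=m$ and $g=u/|m|$ shows that $u=0$, because $\chi=\im m/|m|>0$. The implicit function theorem gives analyticity at $\tau_0$.

Let $\tau_0\in\partial\Sp$. Now $\partial_w\Xi$ is not invertible, since otherwise the solution would be real in a real neighborhood of $\tau_0$. So $1=\norm{F[m]}_2$ is an eigenvalue of $F[m]$. By irreducibility and the Perron--Frobenius theorem, the kernel of $\partial_w\Xi$ is spanned by a function $h$ that is positive almost everywhere. For small $\eps>0$,
\[
h=m^2Sh\gtrsim\eps\,\big(L^{-2}-L\,\nu(h<\eps)\big)>0\,,
\]
so $\inf h>0$. The range of $\partial_w\Xi$ is $\{w:\int hw=0\}$, which does not contain $\partial_z\Xi=1$. Thus the zero set of $\Xi$ is locally a holomorphic curve with tangent $(h,0)$. It contains the points $(m(z),z)$, so $z$ is not constant on it. We can therefore parametrize it as
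\[
w=m+\Theta h+O(\Theta^2)\,,\qquad z=\tau_0+c_0\Theta^k\,,\qquad k\ge2\,,\quad c_0\in\R\setminus\{0\}\,,
\]
with $w$ real for real $\Theta$. By (i) and \eqref{finitecap} we have $k\le3$. Continuity of $m$ and $\im m\ge0$ show that $m(z)$ corresponds to
\[
\Theta=\mathrm e^{\ii\pi j/k}|c_0|^{-1/k}(z-\tau_0)^{1/k}\qquad\text{for some }j\in\{0,\dots,k-1\}\,.
\]
If $k=2$, then $\Theta$ is real on one side of $\tau_0$ and imaginary on the other, which is the edge. If $k=3$ and $j\ne1$, then $\Theta$ is real on one side. That side is a gap on which $\norm{m(\tau)-m}$ has order $|\tau-\tau_0|^{1/3}$, contradicting (ii) and \eqref{finitecap}. So $j=1$, and $\im\Theta=\frac{\sqrt3}2|\omega/c_0|^{1/3}$ at $z=\tau_0+\omega$ for both signs of $\omega$. This is the cusp.
\end{proof}

\section{Optimality}

We now prove Theorem~\ref{thm:opt}. In all examples $s_{xy}=t_{ij}$, where $t$ is the geometry of a subgraph, so that $Sm=\sum_jt_{ij}\avg m_j$ on $\X_i$. Each cell has at most three points, with masses bounded from below. Hence {\bf(A)} and {\bf(C)} hold.

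A cell outside the subgraph is a single point, coupled only to itself, with $s=1$ and $a=-L$. Its generating measure is supported on $[L-2,L+2]$. For large $L$ this interval lies to the right of the remaining support, and we ignore such cells.

\subsection{Arbitrary graphs}

We turn the minimizer of the capacity into a weight for a linear Hardy inequality. The proof of the following lemma is in Appendix~\ref{app}.

\begin{lemma}[Hardy weight]\label{lem:hardy}
Let $o$ be a vertex of a graph of degree at most $D$, let $p\in\{4,6\}$ and $\ell\ge1$. There are a finite connected subgraph containing $o$ and a function $q$ on it such that $\ell^{-1}\le q\lesssim1$, the values of $q$ at adjacent vertices are comparable, $q_o^p\gtrsim\capa_p(o,\ell)$, and
\begin{equation}\label{hardy}
\sum q^pg^2\lesssim\sum_i\sum_{j\sim i}q_i^{p-2}(g_i-g_j)^2+\ell^{-p}\sum g^2
\end{equation}
for all real $g$ on the subgraph. The constants depend only on $D$.
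\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:opt}(a)]
Constants depend only on $D$. Let $\eps>0$ be small and $\omega\le\eps$. Define $\ell\ge1$ by $\omega=\eps\ell^{-p/2-1}$. On the subgraph of Lemma~\ref{lem:hardy} put
\[
y:=\eps q^{p/2-1}\,,\qquad B:=\omega+ty\,.
\]
Then $y\le B\lesssim y$. For real $g$, the inequality \eqref{hardy} gives
\[
\avg{yg,(B/y-t)yg}=\frac12\sum_{i,j}t_{ij}y_iy_j(g_i-g_j)^2+\omega\sum yg^2\gtrsim\sum q^2(yg)^2\,.
\]
Thus, with a constant $c_1>0$ that does not depend on $\eps$,
\begin{equation}\label{margin}
t\le B/y-c_1q^2\,.
\end{equation}

\emph{Cusp.} Let $p=4$ and $\alpha:=(B/y-B^2)^{1/2}$. Since $B^2\lesssim\eps^2q^2$, for small $\eps$ we have $\alpha\sim1$ and, by \eqref{margin}, $t\le\alpha^2$. Let each cell consist of two points of mass $1/2$, on which $a=\pm\alpha_i$. The function $-1/a$ has vanishing cell averages. It is therefore a solution at $0$, and it is stable because $t\le\alpha^2$. By \eqref{unique} it equals $m(0)$, so $v(0)=0$.

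The function $-1/(a+\ii B)$ has the cell averages $\ii B/(\alpha^2+B^2)=\ii y$, so it equals $m(\ii\omega)$. Capacities decrease in $\ell$, and $\ell\le\omega^{-1/3}$. Hence $\avg{\im m(\ii\omega)}_o=\eps q_o\gtrsim\eps\Pc(o,\omega)$.

\emph{Edge.} Let $p=6$ and let each cell be one point. Define $m^+>m^->0$ by $m^+-m^-=y$ and $m^+m^-=y/B$. Then $m^\pm\sim1$ and $1/m^--1/m^+=B$. For $a:=-1/m^+-tm^+$, the functions $m^+$ and $m^-$ are solutions at $0$ and $-\omega$. We have $(m^+)^{-2}=B/y-B/m^+$ and $B/m^+\lesssim\eps q^2$. By \eqref{margin}, $m^+$ is stable for small $\eps$, and then so is $m^-$. By \eqref{unique},
\[
m_o(0)-m_o(-\omega)=\eps q_o^2\gtrsim\eps\Pe(o,\omega)\,.
\]
A small positive constant $\xi$ is a solution at $-1/\xi+\ord(1)$. Applying Lemma~\ref{lem:order}(a) to $\xi$ and $m^+$ and letting $\xi\downarrow0$ shows that $(-\infty,0)$ is a gap. So the leftmost edge $\tau_0$ is non-negative. The Stieltjes transform $m_o$ is convex on $(-\infty,\tau_0]$, and hence $m_o(\tau_0)-m_o(\tau_0-\omega)\ge m_o(0)-m_o(-\omega)$.
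\end{proof}

\subsection{Lattices}

We prescribe a power law for the positive eigenfunction at the singularity and then use barriers. Constants may now depend on $d$ and on the exponents chosen below. For $\varsigma\ge0$ and a large constant $M$ define on $\Z^d$
\[
R_i:=(M^2+|i|^2)^{1/2}\,,\qquad f:=R^{-\varsigma}\,,\qquad\alpha:=(tf/f)^{1/2}\,,\qquad H:=\alpha^2-t\,.
\]
Then $\alpha\sim1$ and $Hf=0$. More generally, $H(fg)_i=\sum_{j\sim i}f_j(g_i-g_j)$. For smooth $g$, Taylor's formula gives
\begin{equation}\label{taylor}
|H(fg)_i|\lesssim f_i\sup_{|x-i|\le1}\big(|\nabla^2g(x)|+R_i^{-1}|\nabla g(x)|\big)\,.
\end{equation}
For $g=R^\lambda$ it gives $H(fg)=-f^{-1}\operatorname{div}(f^2\nabla g)+\ord(fR^{\lambda-3})$. So if $\lambda\ne0$, $2+2\varsigma-\lambda<d$ and $M$ is large, then
\begin{equation}\label{power}
-\frac1\lambda H(fR^\lambda)=fR^{\lambda-2}\Big(d-(2+2\varsigma-\lambda)\frac{|i|^2}{R^2}+\ord(M^{-1})\Big)\sim fR^{\lambda-2}\,.
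\end{equation}

The QVE will reduce to an equation for a function $Y\ge0$ of the form
\begin{equation}\label{reduced}
\alpha^2Y=\omega+t\G(Y)\,,\qquad\text{that is,}\qquad\NN(Y):=HY+t\big(Y-\G(Y)\big)=\omega\,,
\end{equation}
where $\G(Y)_i=\G_i(Y_i)$. Suppose that $Y^-\le Y^+$ are bounded, that $\G_i$ is continuous and increasing on $[Y_i^-,Y_i^+]$, and that $\NN(Y^-)\le\omega\le\NN(Y^+)$. Then monotone iteration produces a solution between the barriers $Y^-$ and $Y^+$. We fix a smooth non-decreasing $\eta:[0,\infty)\to[0,3]$ that is the identity on $[0,2]$ and constant on $[3,\infty)$.

\begin{proof}[Proof of Theorem \ref{thm:opt}(b)]
Put $k=2$ in the first case and $k=1$ in the second. Define $\varsigma$ by $\beta=(2-k\varsigma)/(2k+2)$. The assumptions on $\beta$ say that $\varsigma\ge0$, $\lambda:=2-k\varsigma>0$ and $(k+2)\varsigma<d$. In particular \eqref{power} applies. Let
\[
\G(Y):=\frac Y{1+(\alpha Y)^k}\,,
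\]
so that $\G$ is increasing and $Y-\G(Y)\sim Y^{k+1}$ for small $Y\ge0$. For small $\omega$ define $\ell$ by $\omega=\ell^{-2-2/k}$. Then $\omega^\beta f=\ell^{-2/k}(R/\ell)^{-\varsigma}$. With a large constant $K$ and a small constant $\eps$, the barriers are
\[
Y^+:=K\omega^\beta f\,\big(1+R^2/\ell^2\big)^{\varsigma/2}\,,\qquad Y^-:=\eps\,\omega^\beta f\,\big(1+\eta((R/\ell)^\lambda)\big)\,.
\]
We have $Y^+\ge K\ell^{-2/k}$, and $\norm{Y^+}\to0$ as $\omega\downarrow0$. By \eqref{taylor}, $|HY^+|\lesssim\ell^{-2}Y^+$. Hence $\NN(Y^+)\ge Y^+(c(Y^+)^k-C\ell^{-2})\ge\omega$ for large $K$.

Where $R\le\ell$, the estimate \eqref{power} and the identity $(\omega^\beta f)^k=\ell^{-\lambda}R^{\lambda-2}$ give
\[
\NN(Y^-)\le(-c\eps+C\eps^{k+1})(\omega^\beta f)^{k+1}\le0\,.
\]
Where $R>\ell$, the estimate \eqref{taylor} gives $\NN(Y^-)\le C\eps\omega\le\omega$. So \eqref{reduced} has a solution $Y$ with $\eps\omega^\beta f_i\le Y_i\le2K\omega^\beta f_i$ for fixed $i$ and small $\omega$.

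For $k=2$ take cells of two points of mass $1/2$ with $a=\pm\alpha$. Then $\rho_i$ is symmetric. The function $-1/(a+\ii\alpha^2Y)$ has the cell averages $\ii\G(Y)$, so it equals $m(\ii\omega)$ by \eqref{reduced}.

For $k=1$ take cells of one point and $a=-\alpha-t\alpha^{-1}$, so that $\alpha^{-1}$ is a solution at $0$. By \eqref{reduced}, the function $(\alpha+\alpha^2Y)^{-1}=\alpha^{-1}-\G(Y)$ is a solution at $-\omega$. Lemma~\ref{lem:order}(a), applied to a small positive constant and $\alpha^{-1}$, shows that $(-\infty,0)$ is a gap and that this solution is $m(-\omega)$. In particular $m(-\omega)\uparrow\alpha^{-1}$ as $\omega\downarrow0$.

In the two cases we have found that $\G_i(Y_i)$, which has order $\omega^\beta$, equals
\[
\int\frac{\omega\,\rho_i(\dd\tau)}{\tau^2+\omega^2}\,,\qquad\text{respectively}\qquad\int\frac{\omega\,\rho_i(\dd\tau)}{\tau(\tau+\omega)}\,.
\]
The measure $\rho_i$ has no atoms since $m$ is bounded. Both integrands are at least $1/(2\omega)$ on $(0,\omega]$, which proves the upper bound in \eqref{anomalous}. For $\tau>0$ both are at most $\min\{\tau^{-1},\omega\tau^{-2}\}$. By dyadic summation of the upper bound, the regions $|\tau|<\omega/Q$ and $|\tau|>Q\omega$ contribute at most $C_i(Q^{-\beta}+Q^{\beta-1})\omega^\beta$. For a large fixed $Q$ it follows that $\rho_i([\omega/Q,Q\omega])\ge c_i\omega^{1+\beta}$. This gives the lower bound.
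\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(c)]
We construct, for every large $\ell$, data on a finite box with model parameters independent of $\ell$ and
\begin{equation}\label{window}
\emptyset\ne\Sp\cap[-\ell^{-3},0)\subset[-C_1\ell^{-7/2},-c_1\ell^{-7/2}]\,.
\end{equation}
This suffices. Given $n$, take disjoint uncoupled boxes with the parameters $Q\ell,\dots,Q^n\ell$, where $Q^{7/2}>C_1/c_1$. The $n$ intervals on the right of \eqref{window} are disjoint, and for large $\ell$ they all lie in $(-(Q^n\ell)^{-3},0)$. So the combined system has at least $n$ bands.

\emph{Step 1: the data.} Let $\varsigma=5/4$. Replace $R$ by $\ell\,\eta(R/\ell)$, restrict $t$ to the box $[-4\ell,4\ell]^d$, and define $f$, $\alpha$, $H$ as before. Now $R\le3\ell$, and $R$ is constant near the boundary of the box. We still have $|H(fR^\lambda)|\lesssim fR^{\lambda-2}$ everywhere, and \eqref{power} holds where $R\le\ell$.

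For constants $1\ll K\ll M$ put $Y^+:=K/R$ and $\bar b:=\alpha^2Y^+$. As $\bar b$ is small, there are $\xi_i\sim1$ such that
\[
G_i(b):=\frac b{\xi_i^2-b^2}\qquad\text{satisfies}\qquad G_i'(\bar b_i)=\alpha_i^{-2}\,.
\]
Let each cell consist of two points of mass $1/2$ with $a=\bar a_i\pm\xi_i$, and set
\begin{equation}\label{shift}
\bar a:=\bar b-tG(\bar b)\,,\qquad\G(Y):=G(\bar b)-G(\bar b-\alpha^2Y)\,.
\end{equation}
The function $w=-1/(b+a-\bar a)$ has $\avg w_i=G_i(b_i)$ and $\avg{w^2}_i=G_i'(b_i)$. So if $Y$ solves \eqref{reduced} with $\omega>0$ and $b=\bar b-\alpha^2Y$, then $w$ is a real solution at $-\omega$. If moreover
\begin{equation}\label{concave}
0\le Y\G'(Y)\le\G(Y)\,,
\end{equation}
then $g=|w|\alpha^2Y$ is positive and $F[w]g=|w|\,t(Y\G'(Y))\le g$. In that case $w$ is stable by \eqref{schur}. By \eqref{unique} it equals $m(-\omega)$, and hence $-\omega\notin\Sp$.

\emph{Step 2: barriers.} We have $\G(0)=0$ and $\G'(0)=1$. On $[0,Y^+]$ we have $\G'\sim1$ and $-\G''(Y)\sim Y^+-Y$, because $G''(b)\sim b$ on $[0,\bar b]$. Integrating, we get on $[0,Y^+]$
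\begin{equation}\label{quadratic}
Y-\G(Y)\sim Y^+Y^2\,,\qquad\G(Y)-Y\G'(Y)\sim Y^+Y^2\,.
\end{equation}
So far the constants do not depend on $K$ and $M$. Hence
\[
\NN(Y^+)\ge(cK^3-CK)R^{-3}\ge27R^{-3}\ge\ell^{-3}
\]
for large $K$. We fix $K$, then $M$, and let constants depend on them from here on. For a small constant $\eps$ put
\[
Y^0:=\eps f/3\,,\qquad Y^-:=\eps f\,(2-R^{-1/4})\,,\qquad\text{so that}\qquad3Y^0\le Y^-\le Y^+\,.
\]
By \eqref{quadratic} and $Hf=0$ we have $\NN(Y^0)\ge c\eps^2R^{-7/2}$. The estimate \eqref{power} applies with $\lambda=-1/4$, since $2+2\varsigma-\lambda=19/4<d$. Where $R\le\ell$ it gives
\[
\NN(Y^-)\le(-c\eps+C\eps^2)R^{-7/2}\le-\tfrac c2\,\eps R^{-7/2}\,.
\]
Elsewhere $\NN(Y^-)\le C\ell^{-7/2}$. We fix $\eps$. With suitable constants $c_1<C_1$, equation \eqref{reduced} has a solution satisfying \eqref{concave} and
\begin{equation}\label{regimes}
0\le Y\le Y^0\ \text{ if }0<\omega\le c_1\ell^{-7/2}\,,\qquad Y^-\le Y\le Y^+\ \text{ if }C_1\ell^{-7/2}\le\omega\le\ell^{-3}\,.
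\end{equation}

\emph{Step 3: a band between the two regimes.} Let $b_*:=\bar b_0-2\alpha_0^2Y^0_0$. We add a third point of mass $\vartheta$ with $a=\bar a_0-b_*$ to the cell at the origin, and multiply the other two masses by $1-\vartheta$. This replaces $G_0(b)$ by $(1-\vartheta)G_0(b)+\vartheta/(b_*-b)$. We define $\bar a$ and $\G$ by \eqref{shift} with the new $G_0$.

On $[0,Y^0_0]\cup[Y^-_0,Y^+_0]$ the function $\G_0$ changes by $\ord(\vartheta)$ in the $C^2$-norm. For small $\vartheta$ it stays increasing on both intervals, and \eqref{concave} persists. On the first interval this follows from strict concavity and $\G_0(0)=0$, and on the second from \eqref{quadratic}. The values of $\NN$ at the barriers change only at the origin and its neighbors. There the inequalities of Step 2 hold with a margin independent of $\ell$. So \eqref{regimes} remains true for some $\vartheta>0$ independent of $\ell$, and this proves the inclusion in \eqref{window}.

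At the added point, $m(-\omega)=\alpha_0^{-2}(Y_0-2Y^0_0)^{-1}$. This has opposite signs in the two regimes of \eqref{regimes}. Since $m$ is continuous and has no zeros, it cannot be real on the whole interval between them. This completes the proof of \eqref{window}.
\end{proof}

\appendix
\section{Auxiliary results}\label{app}

\begin{proof}[Proof of \eqref{latticecap}]
We recall the standard proof that on $\Z^d$, for large $\ell$, $\capa_p(0,\ell)$ is comparable to $\ell^{d-p}$ if $d<p$, to $(\log\ell)^{1-p}$ if $d=p$, and to $1$ if $d>p$. The upper bounds follow from the test functions
\[
\Big(1-\frac{|i|}\ell\Big)_+\,,\qquad\Big(1-\frac{\log(1+|i|)}{\log(1+\sqrt\ell)}\Big)_+\,,\qquad\mathbf 1(i=0)\,.
\]
For the lower bounds, join $0$ to each point of the ball of radius $\ell$ by a shortest lattice path that stays within bounded distance of the straight segment. An edge at distance $k$ from $0$ lies on a fraction $\ord((1+k)^{1-d})$ of these paths. We sum the increments of $\varphi$ along each path, average over the paths and apply H\"older's inequality. If $\varphi_0=1$, this gives
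\[
1\lesssim\ell^{-d}\sum\varphi^p+\Big(\sum_{1\le k\le\ell}k^{-\frac{d-1}{p-1}}\Big)^{p-1}\En_p(\varphi)\,,
\]
which implies the lower bound in all three cases.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hardy}]
Consider the balls around $o$ as graphs, and let $\Lambda$ be the capacity of $o$ in such a ball. The minimizers take values in $[0,1]$, so a subsequence converges pointwise as the radius grows. Finitely supported functions are dense among the $p$-summable ones, and so Fatou's lemma gives $\liminf\Lambda\ge\capa_p(o,\ell)$. We fix a ball with $\Lambda\ge\frac12\capa_p(o,\ell)$. Note that $\Lambda\le D+1$.

The minimizer $\varphi$ on this ball satisfies
\[
\sum_{j\sim i}(\varphi_i-\varphi_j)^{p-1}+\ell^{-p}\varphi_i^{p-1}=\Lambda\,\mathbf 1(i=o)\,.
\]
A zero of $\varphi$ would propagate to its neighbors, so $\varphi>0$. We multiply by $g_i^2\varphi_i^{1-p}$ and sum over $i$. Consider an edge $\{i,j\}$ with $\varphi_i\ge\varphi_j$, and put $e=e_{ij}=e_{ji}:=1-\varphi_j/\varphi_i\in[0,1)$. It contributes
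\[
e^{p-1}\big(g_i^2-(1-e)^{1-p}g_j^2\big)\le2e^{p-2}(g_i-g_j)^2-2e^pg_j^2\,.
\]
Here we used $(1-e)^{1-p}\ge1+3e$ and, for $e>0$, $g_i^2\le(1+e)g_j^2+\frac2e(g_i-g_j)^2$. Since also $g_i^2\le2g_j^2+2(g_i-g_j)^2$, we conclude that
\[
\Lambda g_o^2+\sum_i\sum_{j\sim i}e_{ij}^pg_i^2\lesssim\sum_i\sum_{j\sim i}e_{ij}^{p-2}(g_i-g_j)^2+\ell^{-p}\sum g^2\,.
\]
Thus \eqref{hardy} holds with $q$ replaced by
\[
k_i:=\max\Big\{\ell^{-1}\,,\ \Lambda^{1/p}\mathbf 1(i=o)\,,\ \max_{j\sim i}e_{ij}\Big\}\lesssim1\,.
\]
To make adjacent values comparable, set $q_i:=\max_j\lambda^{\dist(i,j)}k_j$ with $\lambda^p=1/(4D)$. Then $k\le q\lesssim1$, $q_i\ge\lambda q_j$ for adjacent vertices, and $q_i^p\le k_i^p+\lambda^p\sum_{j\sim i}q_j^p$. Hence
\[
\sum q^pg^2\le\sum k^pg^2+\frac12\sum q^pg^2+2\lambda^p\sum_j\sum_{i\sim j}q_j^p(g_i-g_j)^2\,,
\]
and \eqref{hardy} follows.
\end{proof}

\end{document}
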